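\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\id{{\bf 1}}

\begin{document}

\title{Long-baseline degeneracies from nonstandard interactions\\ that are invisible in neutrino scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neutrino scattering data are expected to remove the degeneracies that nonstandard interactions (NSI) create in long-baseline experiments. We show that for general vector and axial contact interactions they cannot, however precise they become. We find all NSI that leave the tree-level cross sections unchanged: they multiply the quark couplings and the electron couplings by two reflections in flavor space. One such point reverses the mass hierarchy and the sign of $\cos\delta$, yet reproduces all oscillation probabilities and low-energy scattering rates, for any density profile and to all orders in QED and QCD. No invisible NSI with quarks alone can reverse the matter potential. A continuous family of invisible NSI also realizes the four-fold degeneracy at a single $L/E$, for any CP phase and $\theta_{23}$ octant. We prove this to all orders when $\theta_{13}$ and the solar splitting are sufficiently small, and at second order for their measured values at the NO$\nu$A and DUNE baselines.
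\end{abstract}

\maketitle

The mass hierarchy, the octant of $\theta_{23}$ and the CP phase $\delta$ are the main targets of long-baseline neutrino experiments. Their extraction relies on the matter potential of the standard model (SM), which may be altered by nonstandard interactions (NSI)~\cite{Wolfenstein}; Ref.~\cite{review} is a review. We take production and charged-current detection to be standard. With the SM terms included, the neutral-current Lagrangian is
\be
\mathcal{L}=-2\sqrt2G_F\sum_{\mathfrak{f},C}G^{\mathfrak{f}C}_{\alpha\beta}
\left[\overline\nu_\alpha\gamma^\rho P_L\nu_\beta\right]
\left[\bar{\mathfrak{f}}\gamma_\rho P_C\mathfrak{f}\right],
\label{eq:L}
\ee
where $\mathfrak{f}=u,d,e$, $C=L,R$, and the six matrices $G^{\mathfrak{f}C}=G_0^{\mathfrak{f}C}+\epsilon^{\mathfrak{f}C}$ are Hermitian. The SM values are
\bea
G_0^{\mathfrak{f}L}&=&(T_3^{\mathfrak{f}}-Q^{\mathfrak{f}}s_W^2)\,\id+\delta_{\mathfrak{f}e}\Pi\,,\nonumber\\
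G_0^{\mathfrak{f}R}&=&-Q^{\mathfrak{f}}s_W^2\,\id\,,
\eea
with $s_W^2\simeq0.23$. The matrix $\Pi={\rm diag}(1,0,0)$ comes from $W$ exchange.

Liao, Marfatia and Whisnant~\cite{LMW} found that one off-diagonal NSI parameter produces a continuous four-fold degeneracy at a single $L/E$, and that DUNE can misidentify the hierarchy if $\epsilon_{e\tau}\ne0$ or $\epsilon_{ee}={\cal O}(1)$; see also Refs.~\cite{later}. Coloma and Schwetz~\cite{CS}, building on Refs.~\cite{dark}, showed that a hierarchy degeneracy is exact in all oscillation experiments. The NSI in these works change neutral-current cross sections, so scattering data have become the standard remedy~\cite{remedy}. For example, coherent scattering on silicon is projected to exclude the exact degeneracy at more than $4\sigma$ for vector NSI with quarks~\cite{Chaves}, and new uses of scattering data continue to appear~\cite{recent}. The global analysis of Ref.~\cite{global} includes quarks and electrons together. It assumes that the NSI are purely vector or purely axial, with one flavor structure for all fermions.

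In this paper, we drop these assumptions and ask which degeneracies survive perfect scattering data. We classify the NSI that scattering cannot see, and then treat the diagonal and off-diagonal solutions in turn. Sign ambiguities of individual couplings are well known in neutrino-electron scattering~\cite{nue} and in coherent scattering~\cite{Barranco,Chaves}. What is new here is their complete matrix form, and the fact that they can be made to coincide with the long-baseline degeneracies.

{\bf Oscillation probabilities.}
Neutrinos and antineutrinos evolve with
\be
H=\frac{M}{2E}+V\,,\qquad \overline H=\frac{M^*}{2E}-V^*\,,
\ee
where $M=U{\rm diag}(m_1^2,m_2^2,m_3^2)U^\dagger$ and $U$ is the mixing matrix in the standard parametrization. We define $G^{\mathfrak{f}V,A}=G^{\mathfrak{f}L}\pm G^{\mathfrak{f}R}$, $G^{p}=2G^{uV}+G^{dV}$ and $G^{n}=G^{uV}+2G^{dV}$. In neutral unpolarized matter,
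\be
V=a\left(G^{eV}+G^{p}+YG^{n}\right),
\label{eq:V}
\ee
with $a=\sqrt2G_FN_e$ and $Y=N_n/N_e$. In the SM, $G^{eV}=\Pi-w\id$, $G^p=w\id$ and $G^n=-\id/2$, where $w=\frac12-2s_W^2\simeq0.04$. Multiples of $\id$ in $H$ are unobservable.

We will need the appearance amplitudes at constant density when $V_{ee}=ka$ is not small, $V_{e\mu}=a\epsilon_{e\mu}$ and $V_{e\tau}=a\epsilon_{e\tau}$ are small and complex, and all other departures from $ka\Pi$ are quadratic in the $\epsilon$'s. With $s_{jk}=\sin\theta_{jk}$ and $c_{jk}=\cos\theta_{jk}$, let
\bea
&&\Delta=\frac{\delta m^2_{31}L}{4E}\,,\quad \hat A=\frac{2Ea}{\delta m^2_{31}}\,,\quad r=\frac{\delta m^2_{21}}{\delta m^2_{31}}\,,\nonumber\\
&&f,\bar f=\frac{\sin[\Delta(1\mp k\hat A)]}{1\mp k\hat A}\,,\quad g=\frac{\sin(k\hat A\Delta)}{k\hat A}\,,\nonumber\\
&&x=2s_{13}s_{23}\,,\quad y=2rs_{12}c_{12}c_{23}\,.
\eea
This is the notation of Ref.~\cite{LMW}, except that $\Delta$, $\hat A$ and $r$ are negative for the inverted hierarchy (IH) and positive for the normal hierarchy (NH).

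At zeroth order in $s_{13}$, $r$ and $\epsilon$, the states $\nu_e$, $s_{23}\nu_\mu+c_{23}\nu_\tau$ and $c_{23}\nu_\mu-s_{23}\nu_\tau$ are eigenstates of $HL$, with eigenvalues $2k\hat A\Delta$, $2\Delta$ and $0$. At first order, $\nu_e$ couples to the other two through the matrix elements $2\Delta(s_{13}e^{-i\delta}+\hat A\epsilon_1)$ and $2\Delta(rs_{12}c_{12}+\hat A\epsilon_2)$, where~\cite{KMU}
\be
\epsilon_1=s_{23}\epsilon_{e\mu}+c_{23}\epsilon_{e\tau}\,,\quad
\epsilon_2=c_{23}\epsilon_{e\mu}-s_{23}\epsilon_{e\tau}\,.
\ee
First-order perturbation theory then gives $P\equiv P(\nu_\mu\to\nu_e)=|{\cal A}|^2$ and $\overline P\equiv P(\overline\nu_\mu\to\overline\nu_e)=|\overline{\cal A}|^2$, with
\bea
{\cal A}&=&(xe^{-i\delta}+2\hat As_{23}\epsilon_1)f+(y+2\hat Ac_{23}\epsilon_2)ge^{i\Delta},\nonumber\\
\overline{\cal A}&=&(xe^{-i\delta}-2\hat As_{23}\epsilon_1)\bar f+(y-2\hat Ac_{23}\epsilon_2)ge^{-i\Delta}.\qquad
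\label{eq:amp}
\eea
We have dropped overall phases and conjugated the antineutrino amplitude. The probabilities are accurate to second order, as in Ref.~\cite{LMW}.

{\bf Invisible NSI.}
The flavor of a scattered neutrino is not observed. The rate for an incoming flavor density matrix $\rho$ is therefore ${\rm tr}(\rho\sigma)$, where $\sigma$ is a Hermitian matrix~\cite{global}. For coherent scattering on a nucleus $(Z,N)$, deep inelastic scattering, and scattering on electrons,
\bea
\sigma_{\rm coh}&\propto&(ZG^p+NG^n)^2\,,\nonumber\\
\sigma_{\rm DIS}&\propto&\sum_{q=u,d}\Big\{[q+(1-v)^2\bar q]\,(G^{qL})^2\nonumber\\
&&\qquad+\,[\bar q+(1-v)^2q]\,(G^{qR})^2\Big\}\,,\nonumber\\
\sigma_{e}&\propto&(G^{eL})^2+(1-v)^2(G^{eR})^2\nonumber\\
&&\qquad-\,\frac{m_ev}{2E}\{G^{eL},G^{eR}\}\,.
\label{eq:sigma}
\eea
Here $v$ is the inelasticity, and $q$ and $\bar q$ are parton densities.

Suppose these cross sections are known for every $\rho$. Three nuclei with different $N/Z$ fix the square of every real combination of $G^p$ and $G^n$. The $v$ distributions on protons and neutrons fix the four matrices $(G^{qC})^2$. The dependence on $v$ and $E$ separates the three terms of $\sigma_e$. We therefore call two sets of couplings {\it equivalent} if they have the same
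\be
X_1^2\,,\qquad X_2^2\,,\qquad \{X_1,X_2\}
\label{eq:data}
\ee
for each of the four pairs $(X_1,X_2)=(G^{uV},G^{dV})$, $(G^{uV},G^{uA})$, $(G^{dV},G^{dA})$ and $(G^{eR},G^{eL})$. The second and third pairs are included because
\bea
(G^{qV})^2+(G^{qA})^2&=&2(G^{qL})^2+2(G^{qR})^2\,,\nonumber\\
\{G^{qV},G^{qA}\}&=&2(G^{qL})^2-2(G^{qR})^2\,.
\eea
NSI are {\it invisible} if the resulting couplings are equivalent to those of the SM. By a {\it reflection} we mean a Hermitian matrix $\Sigma$ with $\Sigma^2=\id$, including $\pm\id$.

The equivalence classes are as follows. {\it Let each of $G^{uV}$, $G^{dV}$ and $G^{eR}$ be positive or negative definite, as in the SM. Then $G'$ is equivalent to $G$ if and only if
\be
G'^{qC}=\Sigma_qG^{qC}\,,\qquad G'^{eC}=\Sigma_eG^{eC}\,,
\label{eq:class}
\ee
where $\Sigma_q$ is one reflection that commutes with all four quark matrices, and $\Sigma_e$ is a reflection that commutes with both electron matrices.}

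Equation~(\ref{eq:class}) preserves every product of two quark matrices or two electron matrices, so it is sufficient. For the converse, consider one pair in Eq.~(\ref{eq:data}). Its first member is definite, and we may take $X_1>0$ by changing the signs of both $X_1$ and $X_1'$. The matrix $X_1'$ commutes with $X_1'^2=X_1^2$, and hence with the positive square root $X_1$. In a common eigenbasis, $X_1={\rm diag}(b_i)$ and $X_1'={\rm diag}(\tau_ib_i)$, with $b_i>0$ and $\tau_i=\pm1$. Equality of the anticommutators reads
\be
(\tau_ib_i+\tau_jb_j)(X_2')_{ij}=(b_i+b_j)(X_2)_{ij}\,.
\ee
If $\tau_i=\tau_j$, then $(X_2')_{ij}=\tau_i(X_2)_{ij}$. If $\tau_i\ne\tau_j$, then
\be
|(X_2)_{ij}|=\frac{|b_i-b_j|}{b_i+b_j}\,|(X_2')_{ij}|\,,
\ee
which is strictly less than $|(X_2')_{ij}|$ unless both vanish. Since ${\rm tr}\,X_2'^2={\rm tr}\,X_2^2$, both must vanish. Thus $\Sigma=X_1'X_1^{-1}={\rm diag}(\tau_i)$ is a reflection that commutes with $X_1$ and $X_2$, and $X_2'=\Sigma X_2$. The first pair shows that $G'^{uV}(G^{uV})^{-1}=G'^{dV}(G^{dV})^{-1}$, so the three quark pairs share one reflection. The last pair gives $\Sigma_e$. This proves Eq.~(\ref{eq:class}).

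Equivalent couplings agree on much more than Eq.~(\ref{eq:sigma}). Assign the same $\Sigma_q$ to the heavier quarks, which is possible whenever it commutes with their couplings, as in the SM. Every tree-level amplitude on a hadronic target is then multiplied by $\Sigma_q$, and every amplitude on an electron by $\Sigma_e$ (by the transposes for antineutrinos). These unitary matrices act only on the unobserved flavor. No choice of nucleus, final state or polarization can reveal them.

In the SM the quark matrices are multiples of $\id$, so every $\Sigma_q$ is allowed:
\be
\Sigma_q=\pm\id\quad{\rm or}\quad\Sigma_q=\eta\,(\id-2nn^\dagger)\,,
\label{eq:Sq}
\ee
where $\eta=\pm1$ and $n$ is any complex unit vector. The only condition on $\Sigma_e$ is $[\Sigma_e,\Pi]=0$. From Eq.~(\ref{eq:V}), the most general invisible potential is
\be
V'=a\Big[\Sigma_e(\Pi-w\id)-\frac\kappa2\,\Sigma_q\Big]\,,\qquad\kappa=Y-2w\,.
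\label{eq:Vinv}
\ee
In the Earth's crust $Y\simeq1$ and $\kappa\simeq0.92$. Although the reflections drop out of the cross sections, they change the potential at order unity.

{\bf Diagonal NSI.}
Let $c$ be a constant no smaller than any $m_i^2$, and consider
\be
M'=c\,\id-M^*\,,\qquad G'^{\mathfrak{f}C}=-(G^{\mathfrak{f}C})^*\,.
\label{eq:flip}
\ee
Up to a rephasing, the first relation is the transformation of Ref.~\cite{CS},
\be
\delta m^2_{31}\to-\delta m^2_{32}\,,\quad\theta_{12}\to\frac\pi2-\theta_{12}\,,\quad\delta\to\pi-\delta\,,
\label{eq:params}
\ee
which exchanges the hierarchies. The second relation gives $V'=-V^*$ for any density and composition. Up to multiples of $\id$, we have $H'=-H^*$ and $\overline H'=-\overline H^*$ at every point. The evolution operator is complex conjugated, so a beam produced with definite flavor arrives with $\rho'=\rho^*$. The matrices in Eq.~(\ref{eq:sigma}) are also conjugated, and ${\rm tr}(\rho^*\sigma^*)={\rm tr}(\rho\sigma)$~\cite{global}. Hence {\it whatever the true NSI are, Eq.~(\ref{eq:flip}) changes the hierarchy without changing any oscillation probability or any rate in Eq.~(\ref{eq:sigma}).}

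If the SM is true, Eq.~(\ref{eq:flip}) is the point $\Sigma_e=\Sigma_q=-\id$. In this case the degeneracy also survives radiative corrections. In the effective theory below the $W$ mass, reverse the sign of every dimension-six operator with two neutrino fields, including those with muons, taus and heavy quarks. {\it This theory, with the mass matrix $M'$, has the same oscillation probabilities and reaction rates as the SM, to all orders in $\alpha$ and $\alpha_s$.} Here amplitudes and the potential are kept to first order in $G_F$, and neutrino masses are neglected in production and detection.

To see this, note that QED and QCD vertices contain no neutrinos. An amplitude with two neutrino legs therefore contains exactly one reversed operator, whatever loops are attached to it, and changes sign. This includes the photon-exchange loops that generate the neutrino charge radius. Amplitudes with fewer neutrino legs are unchanged. The cross section and the production rate for each flavor are thus those of the SM. Both theories conserve the three lepton numbers in these reactions, so $\sigma$ and $V$ are diagonal. The potential is a forward amplitude and changes sign, which gives $\rho'=\rho^*$ as before. Every rate depends only on the diagonal entries of $\rho$, which are unchanged.

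It follows that no combination of DUNE with reactor, solar or atmospheric data and low-energy scattering data can determine the hierarchy, or the sign of $\cos\delta$, in the general theory of Eq.~(\ref{eq:L}). The observed destructive interference of $W$ and $Z$ exchange in $\nu_ee$ scattering does not help, since both amplitudes are reversed.

The classification also shows why the usual analyses do not encounter this point. {\it For $2w<\kappa<2-2w$, which includes all Earth matter, an invisible potential equals $\pm a\Pi$ up to a multiple of $\id$ if and only if $\Sigma_e=\pm\id$ with the same sign, and $\Sigma_q=\id$ or $-\id$.}

Sufficiency is clear from Eq.~(\ref{eq:Vinv}). Conversely, if $V'$ commutes with $\Pi$, so does $\Sigma_q$. We may then write $\Sigma_i={\rm diag}(t_i,T_i)$ for $i=e,q$, with $t_i=\pm1$ and $T_i$ a $2\times2$ reflection. The block $wT_e+\kappa T_q/2$ must be a multiple of the identity. The traceless part of each $T_i$ either vanishes or has eigenvalues $\pm1$. Since $w\ne\kappa/2$, both traceless parts vanish, and $T_i=\pm1$. Then
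\be
\frac{V'_{ee}-V'_{\mu\mu}}{a}=t_e(1-w)+wT_e-\frac\kappa2(t_q-T_q)\,.
\label{eq:gap}
\ee
The first two terms sum to $t_e$ if $T_e=t_e$, and to $t_e(1-2w)$ otherwise. If $t_q\ne T_q$, the right side has unit modulus only for $\kappa=0$, $2w$, $2-2w$ or $2$, all of which are excluded. So $t_q=T_q$, which forces $T_e=t_e$.

An invisible reversal of the potential therefore requires
\bea
\epsilon^{eL}&=&{\rm diag}(-1-2s_W^2,\ 1-2s_W^2,\ 1-2s_W^2)\,,\nonumber\\
\epsilon^{eR}&=&-2s_W^2\,\id\,,
\label{eq:epse}
\eea
and at tree level no quark NSI are needed. These couplings are neither vector nor axial, and the two chiralities have different flavor structures. They lie outside the parameter spaces of Refs.~\cite{CS,Chaves,global}. A close approximation needs only two parameters: $\epsilon^{eL}_{ee}=-1-2s_W^2$ and $\epsilon^{eR}_{ee}=-2s_W^2$ correspond to $\Sigma_e={\rm diag}(-1,1,1)$. They are invisible, and multiply the SM potential by $-4s_W^2\simeq-0.92$.

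{\bf Off-diagonal NSI.}
We now leave the electron couplings standard and take the second form in Eq.~(\ref{eq:Sq}). Up to a multiple of $\id$,
\be
V'=a\,(\Pi+\eta\kappa\,nn^\dagger)\,,
\ee
so that $\epsilon_{e\alpha}=\eta\kappa\,n_en_\alpha^*$ for $\alpha=\mu,\tau$. Every pair $(\epsilon_{e\mu},\epsilon_{e\tau})$ with
\be
\epsilon_\perp\equiv\sqrt{|\epsilon_{e\mu}|^2+|\epsilon_{e\tau}|^2}=\sqrt{|\epsilon_1|^2+|\epsilon_2|^2}\le\frac\kappa2
\label{eq:ball}
\ee
is obtained by choosing
\be
n_e^2=\frac{1+\sqrt{1-4\epsilon_\perp^2/\kappa^2}}{2}\,,\qquad n_\alpha=\frac{\eta\,\epsilon_{e\alpha}^*}{\kappa n_e}\,.
\label{eq:n}
\ee
The remaining entries of $V'$ differ from those of $a(1+\eta\kappa)\Pi$ by ${\cal O}(\epsilon_\perp^2)$. Equation~(\ref{eq:amp}) therefore applies with $k=1+\eta\kappa$.

Let the true model be the SM, with unprimed quantities evaluated at $k=1$. Let the NSI model have the same $\theta_{12}$, $\theta_{13}$, $\delta m^2_{21}$ and $|\delta m^2_{31}|$, but any $\delta'$, $\theta_{23}'$ and hierarchy. Its amplitudes are
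\bea
e^{i\delta'}{\cal A}'&=&x'f'+y'g'e^{i(\delta'+\Delta')}+d\,,\nonumber\\
e^{i\delta'}\overline{\cal A}'&=&x'\bar f'+y'g'e^{i(\delta'-\Delta')}+\bar d\,,
\label{eq:d}
\eea
where $d$ and $\bar d$ are linear in $\epsilon_1$ and $\epsilon_2$. Define $f_\pm=(f\pm\bar f)/2$ and $d_\pm=(d\pm\bar d)/2$. The linear relation inverts to
\bea
\epsilon_1&=&\frac{e^{-i\delta'}}{2\hat A's_{23}'}\,\frac{id_-\sin\Delta'-d_+\cos\Delta'}{D}\,,\nonumber\\
\epsilon_2&=&\frac{e^{-i\delta'}}{2\hat A'c_{23}'}\,\frac{f_+'d_+-f_-'d_-}{g'D}\,,
\label{eq:sol}
\eea
where $D=if_+'\sin\Delta'-f_-'\cos\Delta'$. Provided $\hat A's_{23}'c_{23}'g'D\ne0$, both amplitudes can be given any complex values. In particular, we can impose $|{\cal A}'|^2=P$ and $|\overline{\cal A}'|^2=\overline P$ with two phases to spare. Each solution that obeys Eq.~(\ref{eq:ball}) is invisible.

These solutions are not an artifact of the expansion. {\it Fix $\Delta$, $\hat A$ and $\eta$ with $\hat A'g'D\ne0$, and let $s_{13}=\lambda\hat s$ and $r=\lambda\hat r$. For all sufficiently small $\lambda$, invisible NSI with quarks reproduce the exact SM values of $P$ and $\overline P$. This holds for all $\delta$ and $\delta'$, either hierarchy in each model, and all $\theta_{23}$ and $\theta_{23}'$ in a closed subinterval of $(0,\pi/2)$.}

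To prove this, put $\epsilon_j=\lambda\hat\epsilon_j$ and fix $n$ by Eq.~(\ref{eq:n}). The exact appearance amplitudes of both models are real-analytic in $\lambda$ and $\hat\epsilon_j$. They vanish at $\lambda=0$, where $\nu_e$ decouples, so they remain analytic after division by $\lambda$. Equating the divided amplitudes of the two models gives two complex equations for $\hat\epsilon_1$ and $\hat\epsilon_2$. At $\lambda=0$ these equations are affine, and their linear part is invertible by Eq.~(\ref{eq:sol}). The implicit function theorem gives an exact solution for small $\lambda$. It has $\epsilon_\perp={\cal O}(\lambda)$, so Eq.~(\ref{eq:ball}) holds. The ranges of the angles and phases are compact, so one upper limit on $\lambda$ serves for all of them.

{\bf NO$\nu$A and DUNE.}
It remains to check Eq.~(\ref{eq:ball}) for realistic parameters, which we do with Eq.~(\ref{eq:amp}). We use two of the points considered in Ref.~\cite{LMW}: $L=810$~km, $E=2$~GeV for NO$\nu$A, and $L=1300$~km, $E=3$~GeV for DUNE. We take $|\delta m^2_{31}|=2.5\times10^{-3}$~eV$^2$, $s_{13}=0.15$, $|r|=0.03$, $2s_{12}c_{12}=0.92$, $\kappa=0.92$ and a density of 2.8~g/cm$^3$. The values of $s_{23}^2$ and $s_{23}'^2$ range independently over $[0.43,0.57]$, and $\delta$ and $\delta'$ are arbitrary.

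First let both models have the NH. Then $0.196<x,x'<0.227$ and $0<y,y'<0.021$, and the other inputs are in Table~\ref{tab}.

\begin{table}
\caption{The functions entering Eq.~(\ref{eq:sol}) for the NH. The pair $(\Delta,\hat A)$ is $(1.283,0.171)$ for NO$\nu$A and $(1.373,0.256)$ for DUNE.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
&&\multicolumn{3}{c}{NO$\nu$A}&\multicolumn{3}{c}{DUNE}\\
&$k$&$f_+$&$f_-$&$g$&$f_+$&$f_-$&$g$\\
\hline
$\eta=-1$&0.08&0.959&0.008&1.283&0.980&0.015&1.373\\
SM&1&0.953&0.101&1.273&0.967&0.180&1.345\\
$\eta=+1$&1.92&0.938&0.192&1.245&0.930&0.334&1.271\\
\end{tabular}
\end{ruledtabular}
\end{table}

We use the two spare phases to make $d$ and $\bar d$ real:
\bea
d&=&\sqrt{P-y'^2g'^2\sin^2(\delta'+\Delta)}\nonumber\\
&&-\,x'f'-y'g'\cos(\delta'+\Delta)\,,
\eea
and similarly for $\bar d$, with $\overline P$, $\bar f'$ and $\delta'-\Delta$. Each square root has the form $\sqrt{u^2+h}$, where $u=xf+yg\cos(\delta+\Delta)$ or $u=x\bar f+yg\cos(\delta-\Delta)$. In all cases $u>0.125$ and $|h|<0.029^2$, so the root is real and differs from $u$ by less than $0.004$. Hence
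\bea
d_+&=&xf_+-x'f_+'+R_+\nonumber\\
&&+\,(yg\cos\delta-y'g'\cos\delta')\cos\Delta\,,\nonumber\\
d_-&=&xf_--x'f_-'+R_-\nonumber\\
&&-\,(yg\sin\delta-y'g'\sin\delta')\sin\Delta\,,
\label{eq:dpm}
\eea
with $|R_\pm|<0.004$.

For both experiments and both signs of $\eta$, Table~\ref{tab} and the triangle inequality give $|d_+|<0.055$. Writing $d_-$ as a function of $\eta$, they also give
\bea
&&d_-(-1)>-0.045\,,\qquad d_-(+1)<0.045\,,\nonumber\\
&&d_-(-1)-d_-(+1)<0.09\,.
\eea
In the last inequality the terms with unprimed quantities in Eq.~(\ref{eq:dpm}) cancel. If both $|d_-(\pm1)|$ exceeded $0.045$, the first two inequalities would contradict the third. We can therefore choose $\eta$ so that $|d_-|\le0.045$. Since $|D|\ge f_+'\sin\Delta$, Eq.~(\ref{eq:sol}) implies
\bea
\epsilon_\perp^2&\le&\frac{1}{0.43\,(2\hat A)^2}\bigg[\frac{d_-^2+d_+^2\cot^2\Delta}{f_+'^2}\nonumber\\
&&\qquad+\,\frac{(|d_+|+|d_-|f_-'/f_+')^2}{g'^2\sin^2\Delta}\bigg]\,,
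\eea
and so
\be
\epsilon_\perp<0.34\ \ ({\rm NO}\nu{\rm A})\,,\qquad\epsilon_\perp<0.23\ \ ({\rm DUNE})\,.
\ee
Both bounds are below $\kappa/2=0.46$. Particular solutions can be much smaller. At NO$\nu$A with maximal $\theta_{23}$, a true $\delta=-90^\circ$ is reproduced by $\delta'=0$, $\eta=+1$ and $\epsilon_\perp\simeq0.03$.

If both models have the IH, Eq.~(\ref{eq:amp}) maps onto the NH case under ${\cal A}\leftrightarrow\overline{\cal A}$, a shift of each CP phase by $\pi$, and $\epsilon_j\to-\epsilon_j$. The same bounds follow. Finally, apply Eq.~(\ref{eq:flip}) to any of these solutions. The result has $\Sigma_e=-\id$ and quark reflection $-\Sigma_q^*$, so it is again invisible. It has the same probabilities and $\theta_{23}'$, the opposite hierarchy, and the phase $\pi-\delta'$. The accompanying changes of $\theta_{12}$ and $|\delta m^2_{31}|$ in Eq.~(\ref{eq:params}) leave the vacuum probabilities measured at reactors unchanged. Thus {\it at second order, a measurement of $P$ and $\overline P$ at either point, combined with perfect tree-level scattering data, allows every CP phase, both octants and both hierarchies.}

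This continuous degeneracy is more limited than the diagonal one. At the measured $s_{13}$ and $r$ we have established it only to second order. It concerns one $L/E$, and we do not claim that it fits a wide-band spectrum or solar and atmospheric data. At T2K, where $\hat A\simeq0.05$, our estimate exceeds $\kappa/2$. Its invisibility can also be lifted by ${\cal O}(\alpha)$ corrections and by coherent scattering on whole atoms~\cite{atom}, in which the electron and quark amplitudes interfere. None of these limitations applies to the point $\Sigma_e=\Sigma_q=-\id$.

In summary, we determined all NSI that tree-level neutrino scattering cannot distinguish from the SM. They are labeled by one flavor reflection for quarks and one for electrons. The degeneracies of Refs.~\cite{LMW,CS} both occur within this set, so the removal of these degeneracies by scattering data depends on assumptions about the chiral and flavor structure of the NSI. Reversing all neutral-current couplings hides the hierarchy from oscillation and low-energy scattering experiments, to all orders in QED and QCD. A reflection of the quark couplings along a suitable direction hides the CP phase and octant at a single $L/E$. (These are statements about contact interactions, and we have not constructed a model with light mediators that generates them. The couplings in Eq.~(\ref{eq:epse}) are far outside the intervals usually quoted around the SM point~\cite{Biggio}. For heavy mediators they are tested by $e^+e^-\to\nu\overline\nu\gamma$ at LEP~\cite{LEP}, where $W$ and $Z$ exchange is not a contact interaction.) To exclude the reversed solution one needs information beyond the low-energy rates, such as momentum transfers that resolve the mediators, a measurement of the absolute neutrino masses, or a theoretical restriction on the NSI.

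\begin{thebibliography}{99}

\bibitem{Wolfenstein} L.~Wolfenstein, Phys. Rev. D {\bf 17}, 2369 (1978).

\bibitem{review} Y.~Farzan and M.~T\'ortola, Front. Phys. {\bf 6}, 10 (2018).

\bibitem{LMW} J.~Liao, D.~Marfatia and K.~Whisnant, Phys. Rev. D {\bf 93}, 093016 (2016), arXiv:1601.00927.

\bibitem{later} J.~Liao, D.~Marfatia and K.~Whisnant, JHEP {\bf 01}, 071 (2017); L.~J.~Flores, E.~A.~Garc\'es and O.~G.~Miranda, arXiv:1806.07951; J.~M.~Hyde, arXiv:1806.09221.

\bibitem{CS} P.~Coloma and T.~Schwetz, Phys. Rev. D {\bf 94}, 055005 (2016), arXiv:1604.05772.

\bibitem{dark} O.~G.~Miranda, M.~A.~T\'ortola and J.~W.~F.~Valle, JHEP {\bf 10}, 008 (2006); M.~C.~Gonzalez-Garcia, M.~Maltoni and J.~Salvado, JHEP {\bf 05}, 075 (2011); M.~C.~Gonzalez-Garcia and M.~Maltoni, JHEP {\bf 09}, 152 (2013); P.~Bakhti and Y.~Farzan, JHEP {\bf 07}, 064 (2014).

\bibitem{remedy} P.~Coloma, P.~B.~Denton, M.~C.~Gonzalez-Garcia, M.~Maltoni and T.~Schwetz, JHEP {\bf 04}, 116 (2017); P.~B.~Denton, Y.~Farzan and I.~M.~Shoemaker, arXiv:1804.03660.

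\bibitem{Chaves} M.~Chaves and T.~Schwetz, JHEP {\bf 05}, 042 (2021), arXiv:2102.11981.

\bibitem{recent} V.~De~Romeri {\it et al.}, arXiv:2603.00554; J.~Gehrlein {\it et al.}, arXiv:2604.16176; D.~W.~P.~Amaral {\it et al.}, arXiv:2610.18971.

\bibitem{global} P.~Coloma, M.~C.~Gonzalez-Garcia, M.~Maltoni, J.~P.~Pinheiro and S.~Urrea, JHEP {\bf 08}, 032 (2023), arXiv:2305.07698.

\bibitem{nue} S.~Davidson, C.~Pe\~na-Garay, N.~Rius and A.~Santamaria, JHEP {\bf 03}, 011 (2003); J.~Barranco, O.~G.~Miranda, C.~A.~Moura and J.~W.~F.~Valle, Phys. Rev. D {\bf 77}, 093014 (2008).

\bibitem{Barranco} J.~Barranco, O.~G.~Miranda and T.~I.~Rashba, JHEP {\bf 12}, 021 (2005).

\bibitem{KMU} T.~Kikuchi, H.~Minakata and S.~Uchinami, JHEP {\bf 03}, 114 (2009), arXiv:0809.3312.

\bibitem{atom} L.~M.~Sehgal and M.~Wanninger, Phys. Lett. B {\bf 171}, 107 (1986).

\bibitem{Biggio} C.~Biggio, M.~Blennow and E.~Fernandez-Martinez, JHEP {\bf 08}, 090 (2009).

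\bibitem{LEP} Z.~Berezhiani and A.~Rossi, Phys. Lett. B {\bf 535}, 207 (2002).

\end{thebibliography}

\end{document}
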